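# Root systems modulo 5 and finite dimensional representations of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite Coxeter graph with arbitrary labels and let $A_\Gamma$ be its Artin group. We construct a finite dimensional representation $A_\Gamma\to \mathrm{GL}_N(\mathbb Q[t^{\pm1}])$ that is injective on every parabolic subgroup of spherical type. The construction has two ingredients. The first is a representation of Krammer type, for the graphs $A_n$, $D_n$ and $E_n$, in which an operator is attached to every root and not only to the simple ones. The second is a way of transporting such a representation to any larger Artin group by reducing its root system modulo $5$. We do not decide whether $A_\Gamma$ itself is linear.

## 1. Introduction

### 1.1. Motivation

The linearity of the braid groups is due to Bigelow [4] and Krammer [19]. Digne [14] and Cohen–Wales [10] carried Krammer's argument over to all Artin groups of spherical type. Paris [23] then defined a representation of the same kind for every simply laced triangle free Coxeter graph, and proved that it is injective on the Artin monoid. Castella [7] and Geneste–Hée–Paris [15] studied how to reach other graphs by taking fixed points of symmetries.

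The question behind these works is whether every Artin group is linear. A first obstacle is that Paris's representation has one basis vector for each positive root. It is therefore infinite dimensional as soon as the Coxeter group is infinite.

The standard finite dimensional representation available for every graph is the generalized Burau representation [24]. It loses information locally. By Bigelow [3] it is not injective on the five strand braid group, hence not on any parabolic subgroup of type $A_4$. (For four strands it is injective, by Bharathram–Birman–Brendle [2].)

Linearity thus has a necessary local form, which we address here.

> *Does an arbitrary Artin group have a finite dimensional representation that is injective on all its parabolic subgroups of spherical type?*

One cannot simply induce Krammer's representation from a parabolic subgroup, since the index is infinite. The pure Artin group retracts onto the pure part of each standard parabolic subgroup (Godelle–Paris [16], Charney–Paris [9]), but it too has infinite index when the Coxeter group is infinite. The purpose of this paper is to answer the question positively.

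### 1.2. Statements

All Coxeter graphs in this paper have finitely many vertices. Let $\Gamma$ be a Coxeter graph with vertex set $S$. A *parabolic subgroup of spherical type* of $A_\Gamma$ is a conjugate of a subgroup $A_X=\langle\sigma_s\mid s\in X\rangle$, where $X\subset S$ generates a finite subgroup of the Coxeter group.

**Theorem 1.1.** *For every Coxeter graph $\Gamma$ there are an integer $N$ and a representation*
$$\rho: A_\Gamma\to \mathrm{GL}_N(\mathbb Q[t^{\pm1}])$$
*that is injective on every parabolic subgroup of spherical type.*

The point stabilizers of the modified Deligne complex of Charney–Davis [8] are parabolic subgroups of spherical type. So an equivalent statement is that $A_\Gamma$ has a normal subgroup which acts freely on this complex and whose quotient is linear over $\mathbb Q[t^{\pm1}]$.

The proof has three steps. The first concerns a simply laced graph $\Lambda$ of spherical type, with root system $\Phi$. Let $A^\sharp_\Lambda$ be the Artin group with one generator $\sigma_\alpha$ for each $\alpha\in\Phi$, positive or negative, and with relations
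$$\sigma_\alpha\sigma_\beta=\sigma_\beta\sigma_\alpha\ \text{ if }\langle\alpha,\beta\rangle=0,\qquad \sigma_\alpha\sigma_\beta\sigma_\alpha=\sigma_\beta\sigma_\alpha\sigma_\beta\ \text{ if }\langle\alpha,\beta\rangle=-1 .$$
There is a homomorphism $i:A_\Lambda\to A_\Lambda^\sharp$ given by $\sigma_s\mapsto\sigma_{\alpha_s}$. The group $A^\sharp_\Lambda$ appears in Bellingeri–Paris–Thiel [1] as a finite index subgroup of the virtual Artin group of $\Lambda$. It is not of spherical type when $\Lambda\neq\emptyset$.

**Theorem 1.2.** *Let $\Lambda$ be simply laced and of spherical type. Then $A_\Lambda^\sharp$ has a representation $\theta$ over $\mathbb Q[t^{\pm1}]$, of dimension $|\Phi|+|\Phi|^2$, such that $\theta\circ i$ is injective on $A_\Lambda$.*

The second step explains why $A^\sharp_\Lambda$ is the group to consider.

**Theorem 1.3.** *Let $\Gamma$ be simply laced, and let $X\subset S$ span a subgraph $\Lambda$ of spherical type. Let $\theta$ be any representation of $A_\Lambda^\sharp$ on a module $V$. Then $A_\Gamma$ acts on a direct sum of at most $5^{|S||X|}$ copies of $V$, in such a way that the resulting representation of $A_\Lambda$ has $\theta\circ i$ as a direct summand.*

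In the third step we remove the labels by Crisp's foldings [11].

### 1.3. Linear representations

Theorem 1.1 falls short of linearity. The representation $\rho$ is a direct sum of pieces, each of which only sees the roots lying in certain classes modulo $5$. We do not claim that it is injective on $A_\Gamma$, nor on the Artin monoid. It should be compared with Paris's theorem [23], which gives injectivity on the whole monoid, but in infinite dimension.

The recent proofs of the $K(\pi,1)$ conjecture [21] and of the parabolic intersection conjecture [22] also concern all Artin groups. They rest on an action on a triangulated category, and we do not use them.

Several ideas in this paper come from earlier work.

- For braid groups, the relation between Krammer's representation and the square of the Burau representation is classical. So is the fact that representations defined by an $R$-matrix extend to virtual braids (Kauffman [18]). Theorem 1.2 provides a substitute that also works in types $D$ and $E$.
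- Writing each generator as a fixed operator plus a rank one operator is the viewpoint of Paris [23], Hée [17] and Castella [7].
- The positivity argument in Subsection 4.1 is Krammer's [19], in the simplified form given by Hée [17].
- The action in Theorem 1.3 is modelled on the retractions of [16, 9].

To our knowledge, the representation $\theta$ of Section 3 and Theorems 1.1 and 1.3 are new.

### 1.4. Organization of the paper

Section 2 collects the facts on root systems and foldings that we need. In Section 3 we define $\theta$. Section 4 contains the proofs of Theorem 1.2, Theorem 1.3 and Theorem 1.1, in this order.

## 2. Preliminaries

### 2.1. Root systems

Let $(m_{s,r})_{s,r\in S}$ be the Coxeter matrix of $\Gamma$. The Artin group $A_\Gamma$ has generators $\sigma_s$, $s\in S$. For each pair $s\neq r$ with $m_{s,r}<\infty$ there is one relation, which equates the two alternating words of length $m_{s,r}$ in $\sigma_s$ and $\sigma_r$. The same presentation defines the Artin monoid $A^+_\Gamma$. We write $W$ for the Coxeter group, and we say that $\Gamma$ is of *spherical type* if $W$ is finite.

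For $X\subset S$ we write $\Gamma_X$ for the full subgraph spanned by $X$. By van der Lek [20], the natural map $A_{\Gamma_X}\to A_X$ is an isomorphism.

We say that $\Gamma$ is *simply laced* if $m_{s,r}\in\{2,3\}$ for all $s\neq r$. In that case let $L=\bigoplus_{s\in S}\mathbb Z\alpha_s$, with the symmetric bilinear form such that $\langle\alpha_s,\alpha_r\rangle$ equals $2$, $0$ or $-1$ according as $m_{s,r}$ equals $1$, $2$ or $3$. The group $W$ acts on $L$ by isometries, with
$$s(x)=x-\langle\alpha_s,x\rangle\alpha_s .$$
The root system is $\Phi=\{w(\alpha_s)\mid w\in W,\ s\in S\}$, and $\Phi^+$ is its set of positive roots. For $\alpha\in\Phi$ we set $r_\alpha(x)=x-\langle\alpha,x\rangle\alpha$.

We use the following standard facts (Bourbaki [5]).

- Each $r_\alpha$ permutes $\Phi$, and each $s\in S$ permutes $\Phi^+\setminus\{\alpha_s\}$.
- If $\Gamma$ is of spherical type, then $\Phi$ is finite, and $\langle\alpha,\beta\rangle\in\{-1,0,1\}$ for all $\alpha,\beta\in\Phi$ with $\beta\neq\pm\alpha$.

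**Proposition 2.1** (Brieskorn–Saito [6], Deligne [12]). *If $\Gamma$ is of spherical type, then every element of $A_\Gamma$ can be written $ab^{-1}$ with $a,b\in A^+_\Gamma$.*

In particular, in spherical type, a representation of $A_\Gamma$ that is injective on $A_\Gamma^+$ is injective on $A_\Gamma$.

### 2.2. Foldings

Let $\Gamma$ be arbitrary. Choose a nonempty finite set $I$ whose cardinality is divisible by $m_{s,r}-1$ whenever $3\le m_{s,r}<\infty$. We define a simply laced graph $\tilde\Gamma$ with vertex set $S\times I$.

For each pair with $3\le m=m_{s,r}<\infty$, we join $\{s\}\times I$ to $\{r\}\times I$ by a bipartite graph all of whose components are paths with $m-1$ vertices. This is possible because two such paths, one starting on each side, together use $m-1$ vertices on each side. There are no other edges.

In the Artin group of a path with $m-1$ vertices, let $a$ and $b$ be the products of the generators in the two classes of the bipartition. Both alternating words of length $m$ in $a$ and $b$ are equal to the fundamental element [6]. Hence there is a homomorphism
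$$\varphi:A_\Gamma\to A_{\tilde\Gamma},\qquad \varphi(\sigma_s)=\prod_{k\in I}\sigma_{(s,k)} .$$

**Proposition 2.2** (Crisp [11]). *Let $X\subset S$ be such that $\Gamma_X$ is of spherical type. Then $\tilde\Gamma_{X\times I}$ is of spherical type, and $\varphi$ maps $A_X$ injectively into $A_{X\times I}$.*

Indeed, a connected graph of spherical type is a tree with at most one labelled edge, and an unlabelled edge lifts to a perfect matching. So a simply laced component of $\Gamma_X$ lifts to copies of itself. The other components lift to copies of the following graphs:

| component of $\Gamma_X$ | components of its lift |
|---|---|
| $B_n$ | $A_{2n-1}$, $D_{n+1}$ |
| $F_4$ | $E_6$ |
| $H_3$ | $D_6$ |
| $H_4$ | $E_8$ |
| $I_2(m)$ | $A_{m-1}$ |

The map $A_X\to A_{X\times I}$ is an LCM-homomorphism between Artin groups of spherical type, and such maps are injective by [11]. See also [23, Section 5].

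## 3. Definition of $\theta$

In this section $\Lambda$ is a simply laced graph of spherical type and $\Phi$ is its root system. We work over $\mathbb K=\mathbb Q(t)$. We set
$$p=2,\qquad q=p^2,\qquad P(Y)=(Y-1)(Y+q)=Y^2-(1-q)Y-q .$$
Only the inequality $q>1$ matters in this choice.

If $e$ is a vector and $f$ is a linear form, then $ef$ denotes the endomorphism $v\mapsto f(v)e$. If $F$ is an endomorphism, then $fF$ denotes the form $f\circ F$. We say that a family of operators $(F_\alpha)_{\alpha\in\Phi}$ *satisfies the relations* if it satisfies the defining relations of $A^\sharp_\Lambda$.

We start from the direct sum of two simple representations of $A^\sharp_\Lambda$, and we modify it twice by operators of rank one. Both modifications are justified by the following lemma.

**Lemma 3.1.** *Let $F,F'$ be endomorphisms of a vector space, let $e,e'$ be vectors, and let $f,f'$ be linear forms with $f(e')=f'(e)=0$. Set $G=F+ef$ and $G'=F'+e'f'$.*

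1. *Suppose that $FF'=F'F$, $Fe'=e'$, $F'e=e$, $fF'=f$ and $f'F=f'$. Then $GG'=G'G$.*
2. *Suppose that $FF'F=F'FF'$, and that*
   - *(a) $Fe\in\mathbb Ke$, $\ F'e'\in\mathbb Ke'$, $\ FF'e=qe'$, $\ F'Fe'=qe$ and $\ Fe'-F'e=(1-q)(e'-e)$;*
   - *(b) $fF'=f'F$ and $\ f'P(F)=fP(F')=0$.*

   *Then $GG'G=G'GG'$.*

*Proof.* In Part (1), both products are equal to $FF'+ef+e'f'$.

For Part (2), set $g=fF'=f'F$. Since $f(e')=0$, we have
$$GG'=FF'+(Fe')f'+eg .$$
Now $f'(e)=0$, and $g(e)=f'(Fe)=0$ because $Fe\in\mathbb Ke$. Hence $GG'e=FF'e=qe'$, and
$$GG'G=FF'F+(Fe')g+e(gF)+q\,e'f .$$
By (b) we have $gF=f'F^2=(1-q)g+qf'$. So
$$GG'G=FF'F+\big(Fe'+(1-q)e\big)g+q\,(ef'+e'f).$$
The hypotheses are symmetric in the primed and unprimed data. Therefore $G'GG'$ is given by the same formula, with $F'e+(1-q)e'$ in place of $Fe'+(1-q)e$. These two vectors are equal by (a). $\square$

### 3.1. Two representations

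Let $H$ be the vector space with basis $\{h_\beta\mid\beta\in\Phi\}$. For $\alpha\in\Phi$ define $T_\alpha\in\mathrm{End}(H)$ by
$$T_\alpha h_\beta=\begin{cases}h_\beta&\text{if }\langle\alpha,\beta\rangle=0,\\ h_{r_\alpha(\beta)}&\text{if }\langle\alpha,\beta\rangle<0,\\ q\,h_{r_\alpha(\beta)}+(1-q)h_\beta&\text{if }\langle\alpha,\beta\rangle>0.\end{cases}$$
These formulas do not involve a choice of positive roots.

**Lemma 3.2.** *We have $P(T_\alpha)=0$ for all $\alpha\in\Phi$, and the $T_\alpha$ satisfy the relations.*

*Proof.* The first assertion is immediate on each orbit of $r_\alpha$.

Let $\langle\alpha,\beta\rangle\in\{0,-1\}$. Then $\alpha$ and $\beta$ are simple roots for the finite reflection group $D=\langle r_\alpha,r_\beta\rangle$. Each orbit of $D$ in $\Phi$ contains a unique $\gamma$ such that $\langle\alpha,\gamma\rangle\le0$ and $\langle\beta,\gamma\rangle\le 0$. Its stabilizer $D_0$ is generated by those of $r_\alpha,r_\beta$ that fix it.

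Let $w$ have minimal length in $wD_0$. There are three cases.

- If $\langle\alpha,w(\gamma)\rangle=0$, then $r_\alpha w\in wD_0$.
- If $\langle\alpha,w(\gamma)\rangle<0$, then $r_\alpha w$ is minimal in its coset and longer than $w$.
- If $\langle\alpha,w(\gamma)\rangle>0$, then $r_\alpha w$ is minimal in its coset and shorter than $w$.

The same holds with $\beta$ in place of $\alpha$. Consider the Hecke algebra of $D$ with quadratic relation $P=0$, and the module induced from the character of the parabolic subalgebra of $D_0$ that sends its generators to $1$. On the span of the orbit of $\gamma$, the formulas for $T_\alpha$ and $T_\beta$ are exactly those for the generators acting on this module (Deodhar [13]). So they satisfy the required relation. $\square$

Let $\{x_\beta\mid\beta\in\Phi\}$ be the dual basis. We have
$$x_\beta T_\alpha=\begin{cases}x_\beta&\text{if }\langle\alpha,\beta\rangle=0,\\ q\,x_{r_\alpha(\beta)}&\text{if }\langle\alpha,\beta\rangle<0,\\ x_{r_\alpha(\beta)}+(1-q)x_\beta&\text{if }\langle\alpha,\beta\rangle>0.\end{cases}\tag{3.1}$$
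In particular, if $\langle\alpha,\beta\rangle=-1$, then
$$T_\alpha h_\beta=h_{\alpha+\beta}=T_\beta h_\alpha,\qquad x_\beta T_\alpha=q\,x_{\alpha+\beta}=x_\alpha T_\beta .\tag{3.2}$$

Next, let $B$ be the vector space with basis $\{b_\beta\mid\beta\in\Phi\}$. Define linear forms $c_\alpha$ on $B$ by
$$c_\alpha(b_\beta)=\begin{cases}1+q&\text{if }\beta=\alpha,\\ -p&\text{if }\langle\alpha,\beta\rangle=-1,\\ 0&\text{otherwise.}\end{cases}$$
Set $R_\alpha=1-b_\alpha c_\alpha$. This operator is the identity on $\ker c_\alpha$, and it multiplies $b_\alpha$ by $-q$.

The $R_\alpha$ satisfy the relations; this is a Burau representation of $A^\sharp_\Lambda$. Indeed, set $C_\alpha=b_\alpha c_\alpha$, so that $C_\alpha^2=(1+q)C_\alpha$. If $\langle\alpha,\beta\rangle=0$, then $C_\alpha C_\beta=C_\beta C_\alpha=0$. If $\langle\alpha,\beta\rangle=-1$, then $C_\alpha C_\beta C_\alpha=qC_\alpha$, hence
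$$R_\alpha R_\beta R_\alpha=1-C_\alpha-C_\beta+C_\alpha C_\beta+C_\beta C_\alpha ,$$
which is symmetric in $\alpha$ and $\beta$.

Set
$$Z=B\otimes B,\qquad S_\alpha=R_\alpha\otimes R_\alpha,\qquad z_\alpha=b_\alpha\otimes b_\alpha,\qquad \ell_\alpha=c_\alpha\otimes c_\alpha .$$

**Lemma 3.3.** *The $S_\alpha$ satisfy the relations, and the following hold.*

1. *We have $S_\alpha z_\alpha=q^2z_\alpha$, $\ \ell_\alpha S_\alpha=q^2\ell_\alpha$ and $\ell_\alpha(z_\alpha)=(1+q)^2$. Moreover, $P(S_\alpha)$ vanishes on $\ker\ell_\alpha$.*
2. *If $\langle\alpha,\beta\rangle=0$, then $S_\alpha z_\beta=z_\beta$, $\ \ell_\beta S_\alpha=\ell_\beta$ and $\ell_\alpha(z_\beta)=0$.*
3. *If $\langle\alpha,\beta\rangle=-1$, then*
$$S_\alpha S_\beta z_\alpha=qz_\beta,\qquad S_\alpha z_\beta-S_\beta z_\alpha=(1-q)(z_\beta-z_\alpha),$$
$$\ell_\alpha S_\beta S_\alpha=q\ell_\beta,\qquad \ell_\beta S_\alpha-\ell_\alpha S_\beta=(1-q)(\ell_\beta-\ell_\alpha).$$

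*Proof.* The relations follow from those of the $R_\alpha$. We have $B=\mathbb Kb_\alpha\oplus\ker c_\alpha$. So $Z$ is the direct sum of $\mathbb Kz_\alpha$ and of $\ker \ell_\alpha$, and $\ker\ell_\alpha$ is the sum of the eigenspaces of $S_\alpha$ for the eigenvalues $1$ and $-q$. This gives Part (1). Part (2) is clear.

In Part (3) we have $R_\alpha b_\beta=b_\beta+pb_\alpha$ and $R_\beta b_\alpha=b_\alpha+pb_\beta$. Hence $R_\alpha R_\beta b_\alpha=pb_\beta$, which gives the first identity. Moreover,
$$S_\alpha z_\beta=z_\beta+p\,(b_\alpha\otimes b_\beta+b_\beta\otimes b_\alpha)+qz_\alpha ,$$
which gives the second. The last two follow in the same way from $c_\beta R_\alpha=c_\beta+pc_\alpha$ and $c_\alpha R_\alpha=-qc_\alpha$. $\square$

### 3.2. The first modification

Set $V=H\oplus Z$, so that $\dim V=|\Phi|+|\Phi|^2$. We extend $x_\beta$ by zero on $Z$, and $\ell_\beta$ by zero on $H$. Define
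$$U_\alpha=(T_\alpha\oplus S_\alpha)+h_\alpha\ell_\alpha .$$
This operator is block triangular with diagonal blocks $T_\alpha$ and $S_\alpha$, hence it is invertible. Its entries are rational numbers.

**Lemma 3.4.** *The $U_\alpha$ satisfy the relations.*

*Proof.* The relations are invariant under transposition, so we may work in $V^*$. Let $\langle\alpha,\beta\rangle\in\{0,-1\}$. We apply Lemma 3.1 with the following data:

- $F$ and $F'$ are the transposes of $T_\alpha\oplus S_\alpha$ and $T_\beta\oplus S_\beta$;
- $e=\ell_\alpha$ and $e'=\ell_\beta$;
- $f$ and $f'$ are the evaluations at $h_\alpha$ and $h_\beta$.

Then $G$ and $G'$ are the transposes of $U_\alpha$ and $U_\beta$. We have $f(e')=f'(e)=0$, since the forms $\ell_\gamma$ vanish on $H$.

If $\langle\alpha,\beta\rangle=0$, the hypotheses of Part (1) follow from Lemma 3.3(2) and from $T_\beta h_\alpha=h_\alpha$ and $T_\alpha h_\beta=h_\beta$. If $\langle\alpha,\beta\rangle=-1$, then (a) follows from Lemma 3.3(1) and (3), and (b) follows from (3.2) and $P(T_\alpha)=P(T_\beta)=0$. $\square$

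Now set
$$e_\alpha=z_\alpha+\frac{q\,h_\alpha+h_{-\alpha}}{q-1}\,.$$
Then
$$x_\alpha(e_\alpha)=\frac q{q-1}\neq0,\qquad x_\beta(e_\alpha)=0\ \text{ if }\beta\neq\pm\alpha .\tag{3.3}$$

**Lemma 3.5.**

1. *The eigenspace of $U_\alpha$ for the eigenvalue $q^2$ is $\mathbb Ke_\alpha$, and the image of $P(U_\alpha)$ is $\mathbb Ke_\alpha$.*
2. *If $\langle\alpha,\beta\rangle=0$, then $U_\alpha e_\beta=e_\beta$.*
3. *If $\langle\alpha,\beta\rangle=-1$, then $U_\alpha U_\beta e_\alpha=qe_\beta$ and $U_\alpha e_\beta-U_\beta e_\alpha=(1-q)(e_\beta-e_\alpha)$.*

*Proof.* (1) We have $T_\alpha h_{-\alpha}=h_\alpha$ and $T_\alpha h_\alpha=qh_{-\alpha}+(1-q)h_\alpha$. Hence
$$(q^2-T_\alpha)(qh_\alpha+h_{-\alpha})=(q-1)(1+q)^2h_\alpha .$$
Since $\ell_\alpha(z_\alpha)=(1+q)^2$, this says that $U_\alpha e_\alpha=q^2e_\alpha$.

On the hyperplane $\ker\ell_\alpha\subset V$, the operator $U_\alpha$ agrees with $T_\alpha\oplus S_\alpha$. So this hyperplane is stable under $U_\alpha$, and it is annihilated by $P(U_\alpha)$. It does not contain $e_\alpha$, and $P(q^2)\neq0$. Both assertions follow.

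(2) The operator $T_\alpha$ fixes $h_\beta$ and $h_{-\beta}$. Now apply Lemma 3.3(2).

(3) By the braid relation,
$$U_\beta(U_\alpha U_\beta e_\alpha)=U_\alpha U_\beta U_\alpha e_\alpha=q^2\,U_\alpha U_\beta e_\alpha .$$
So $U_\alpha U_\beta e_\alpha\in\mathbb Ke_\beta$ by Part (1). The projection $V\to Z$ intertwines $U_\gamma$ with $S_\gamma$ and sends $e_\gamma$ to $z_\gamma$. By Lemma 3.3(3) the scalar is therefore $q$.

Exchanging $\alpha$ and $\beta$, we get $U_\alpha e_\beta=qU_\beta^{-1}e_\alpha$. On the other hand,
$$qU_\beta^{-1}=U_\beta-(1-q)-P(U_\beta)U_\beta^{-1}.$$
By Part (1) it follows that
$$U_\alpha e_\beta-U_\beta e_\alpha+(1-q)e_\alpha\in\mathbb Ke_\beta .$$
Projecting to $Z$ and using Lemma 3.3(3) again, we find that this vector is $(1-q)e_\beta$. $\square$

### 3.3. The second modification

**Lemma 3.6.** *For every $y\in\mathbb K$, the operators $U_\alpha+y\,e_\alpha x_\alpha$ satisfy the relations.*

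*Proof.* Let $\langle\alpha,\beta\rangle\in\{0,-1\}$. We apply Lemma 3.1 with
$$F=U_\alpha,\quad F'=U_\beta,\quad e=e_\alpha,\quad e'=e_\beta,\quad f=yx_\alpha,\quad f'=yx_\beta .$$
By (3.3) we have $f(e')=f'(e)=0$. Since $x_\beta(h_\alpha)=0$, the form $x_\beta U_\alpha$ is given by (3.1), and the same holds for $x_\alpha U_\beta$.

If $\langle\alpha,\beta\rangle=0$, the hypotheses of Part (1) follow from (3.1) and Lemma 3.5(2).

If $\langle\alpha,\beta\rangle=-1$, then (a) follows from Lemma 3.5(1) and (3). The equality $fF'=f'F$ is (3.2). Finally, $x_\beta P(U_\alpha)=0$, because the image of $P(U_\alpha)$ is $\mathbb Ke_\alpha$ and $x_\beta(e_\alpha)=0$. In the same way $x_\alpha P(U_\beta)=0$. $\square$

Let $\pi_\alpha=\frac{q-1}{q}\,e_\alpha x_\alpha$. By (3.3) this operator is idempotent. Take $y=q(q-1)(t^{-1}-1)$. Since $U_\alpha e_\alpha=q^2e_\alpha$, we have
$$U_\alpha+y\,e_\alpha x_\alpha=U_\alpha\big(1+(t^{-1}-1)\pi_\alpha\big).$$
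This operator is invertible. The inverses of a family satisfying the relations also satisfy them. So we can define a representation of $A^\sharp_\Lambda$ on $V$ by
$$\theta(\sigma_\alpha)=\big(1+(t-1)\pi_\alpha\big)\,U_\alpha^{-1}.\tag{3.4}$$
In the basis formed by the $h_\beta$ and the $b_\beta\otimes b_\gamma$, the entries of $\theta(\sigma_\alpha)$ lie in $\mathbb Q[t]$, and those of its inverse lie in $\mathbb Q[t^{-1}]$. Thus $\theta$ is defined over $\mathbb Q[t^{\pm1}]$.

## 4. Proofs

### 4.1. Proof of Theorem 1.2

We keep the notation of Section 3, and we write $\psi=\theta\circ i$.

**Lemma 4.1.** *Let $\alpha\in\Phi$. Then $x_\alpha\theta(\sigma_\alpha)=t\,x_\alpha U_\alpha^{-1}$. For $\beta\neq\pm\alpha$ we have*
$$x_\beta\,\theta(\sigma_\alpha)=\begin{cases}x_\beta&\text{if }\langle\alpha,\beta\rangle=0,\\ (1-q^{-1})\,x_\beta+x_{\beta+\alpha}&\text{if }\langle\alpha,\beta\rangle=-1,\\ q^{-1}x_{\beta-\alpha}&\text{if }\langle\alpha,\beta\rangle=1.\end{cases}$$

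*Proof.* We have $x_\alpha\pi_\alpha=x_\alpha$, so the first formula follows from (3.4).

For $\beta\ne\pm\alpha$ we have $x_\beta\pi_\alpha=0$ by (3.3), hence $x_\beta\theta(\sigma_\alpha)=x_\beta U_\alpha^{-1}$. We also have $x_\beta P(U_\alpha)=0$, by Lemma 3.5(1) and (3.3). Therefore
$$x_\beta U_\alpha^{-1}=q^{-1}\big(x_\beta U_\alpha-(1-q)x_\beta\big).$$
Since $x_\beta(h_\alpha)=0$, the form $x_\beta U_\alpha$ is given by (3.1). Substituting gives the three formulas. $\square$

Let $u=\sum_{\beta\in\Phi^+}h_\beta$. For $a\in A^+_\Lambda$ and $\beta\in\Phi^+$, the scalar $x_\beta(\psi(a)u)$ lies in $\mathbb Q[t]$. We denote its constant term by $\xi_\beta(a)$. Note that it depends only on the matrix $\psi(a)$.

We have $\xi_\beta(1)=1$ for all $\beta\in\Phi^+$. By Lemma 4.1, for every vertex $s$ of $\Lambda$,
$$\xi_\beta(\sigma_sa)=\begin{cases}0&\text{if }\beta=\alpha_s,\\ \xi_\beta(a)&\text{if }\langle\alpha_s,\beta\rangle=0,\\ (1-q^{-1})\,\xi_\beta(a)+\xi_{\beta+\alpha_s}(a)&\text{if }\langle\alpha_s,\beta\rangle=-1,\\ q^{-1}\xi_{\beta-\alpha_s}(a)&\text{if }\langle\alpha_s,\beta\rangle=1.\end{cases}\tag{4.1}$$
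All the roots on the right hand side are positive, because $s$ permutes $\Phi^+\setminus\{\alpha_s\}$. Since $q>1$, an induction on the length of $a$ shows that $\xi_\beta(a)\ge0$ for all $a$ and $\beta$.

**Lemma 4.2.** *Let $a\in A^+_\Lambda$ and let $s$ be a vertex of $\Lambda$. Then $\xi_{\alpha_s}(a)=0$ if and only if $a\in\sigma_sA^+_\Lambda$.*

*Proof.* One implication is the first line of (4.1). We prove the other by induction on the length of $a$, for all $s$ at once.

Suppose that $\xi_{\alpha_s}(a)=0$. Then $a\neq1$, so $a=\sigma_ra_1$ for some vertex $r$ and some $a_1\in A_\Lambda^+$. We may assume that $r\neq s$.

If $m_{s,r}=2$, then $\xi_{\alpha_s}(a_1)=0$ by (4.1). By induction $a_1=\sigma_sa_2$, hence $a=\sigma_s\sigma_ra_2$.

If $m_{s,r}=3$, then
$$0=(1-q^{-1})\,\xi_{\alpha_s}(a_1)+\xi_{\alpha_s+\alpha_r}(a_1).$$
Both terms are nonnegative, so both vanish. By induction $a_1=\sigma_sa_2$. Then
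$$0=\xi_{\alpha_s+\alpha_r}(\sigma_sa_2)=q^{-1}\xi_{\alpha_r}(a_2),$$
so $a_2=\sigma_ra_3$, again by induction. Thus $a=\sigma_r\sigma_s\sigma_ra_3=\sigma_s\sigma_r\sigma_sa_3$. $\square$

*Proof of Theorem 1.2.* Let $a,b\in A^+_\Lambda$ be such that $\psi(a)=\psi(b)$. We show that $a=b$ by induction on the sum of their lengths.

If both are trivial there is nothing to prove. Otherwise we may assume that $a=\sigma_sa'$ for some $s$. Then $\xi_{\alpha_s}(b)=\xi_{\alpha_s}(a)=0$, so $b=\sigma_sb'$ by Lemma 4.2. Since $\psi(\sigma_s)$ is invertible, we have $\psi(a')=\psi(b')$. By induction $a'=b'$, hence $a=b$.

So $\psi$ is injective on $A^+_\Lambda$. By Proposition 2.1 it is injective on $A_\Lambda$. $\square$

### 4.2. Proof of Theorem 1.3

In this subsection $\Gamma$ is simply laced, $X\subset S$, and $\Lambda=\Gamma_X$ is of spherical type. We regard the finite root system $\Phi_X$ of $\Lambda$ as a subset of the root lattice $L$ of $\Gamma$. We write $\theta_\alpha=\theta(\sigma_\alpha)$ for $\alpha\in\Phi_X$.

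Let $\bar L=L/5L$, and let $\bar x$ denote the class of $x\in L$. The action of $W$ and the bilinear form both pass to $\bar L$. Let $\Omega$ be the set of all maps
$$j:\Phi_X\to\bar L,\qquad j(\alpha)=\overline{w(\alpha)},$$
where $w\in W$. The group $W$ acts on $\Omega$ by composition. A map $j\in\Omega$ is determined by its values on the $\alpha_s$, $s\in X$, so $|\Omega|\le5^{|S||X|}$. We denote by $j_0$ the map given by $w=1$.

For $j\in\Omega$ and $\gamma\in L$, we say that $j$ *sees* $\gamma$ if $\bar\gamma\in j(\Phi_X)$.

**Lemma 4.3.** *Let $j\in\Omega$.*

1. *The map $j$ is injective. It sees $\gamma$ if and only if it sees $-\gamma$.*
2. *Let $s,r\in S$. If $j(\alpha)=\bar\alpha_s$ and $j(\beta)=\bar\alpha_r$, then $\langle\alpha,\beta\rangle=\langle\alpha_s,\alpha_r\rangle$.*
3. *Let $m_{s,r}=3$. If $j$ sees two of the roots $\alpha_s$, $\alpha_r$, $\alpha_s+\alpha_r$, then it sees all three.*

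*Proof.* For $\alpha,\beta\in\Phi_X$, the integer $\langle\alpha,\beta\rangle$ lies in $\{-2,-1,0,1,2\}$, and it is congruent to $\langle j(\alpha),j(\beta)\rangle$ modulo $5$. So it is determined by $j(\alpha)$ and $j(\beta)$. This gives Part (2). It also shows that $j(\alpha)=j(\beta)$ implies $\langle\alpha,\beta\rangle=2$, that is, $\alpha=\beta$. Since $j(-\alpha)=-j(\alpha)$, Part (1) follows.

For Part (3), suppose first that $j(\alpha)=\bar\alpha_s$ and $j(\beta)=\bar\alpha_r$. Then $\langle\alpha,\beta\rangle=-1$. So $\alpha+\beta\in\Phi_X$, and $j(\alpha+\beta)=\bar\alpha_s+\bar\alpha_r$.

Suppose now that $j(\alpha)=\bar\alpha_s$ and $j(\gamma)=\bar\alpha_s+\bar\alpha_r$. Then $\langle\alpha,\gamma\rangle=1$. So $\gamma-\alpha\in\Phi_X$, and $j(\gamma-\alpha)=\bar\alpha_r$. The remaining case is symmetric. $\square$

Let $E=\bigoplus_{j\in\Omega}V_j$, where each $V_j$ is a copy of $V$. We write $[j,v]$ for the element of $V_j$ corresponding to $v\in V$. For $s\in S$ define an endomorphism $\Theta_s$ of $E$ by
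$$\Theta_s[j,v]=\begin{cases}[j,\theta_\alpha v]&\text{if }j(\alpha)=\bar\alpha_s\text{ for some }\alpha\in\Phi_X,\\ [sj,v]&\text{if }j\text{ does not see }\alpha_s .\end{cases}$$
By Lemma 4.3(1), the root $\alpha$ in the first line is unique, and the set of those $j$ that do not see $\alpha_s$ is stable under $s$. So $\Theta_s$ is well defined and invertible.

**Lemma 4.4.** *The assignment $\sigma_s\mapsto\Theta_s$ defines a representation of $A_\Gamma$ on $E$.*

*Proof.* Let $s\neq r$. We evaluate the two sides of the relation between $\sigma_s$ and $\sigma_r$ on $[j,v]$. We use throughout that $wj$ sees $w(\gamma)$ if and only if $j$ sees $\gamma$. By Lemma 4.3(3), the following cases cover all possibilities, up to exchanging $s$ and $r$.

*Case 1: $j$ sees both $\alpha_s$ and $\alpha_r$.* Let $j(\alpha)=\bar\alpha_s$ and $j(\beta)=\bar\alpha_r$. Then $\Theta_s$ and $\Theta_r$ preserve $V_j$ and act on it by $\theta_\alpha$ and $\theta_\beta$. By Lemma 4.3(2), the required relation is a defining relation of $A^\sharp_\Lambda$.

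*Case 2: $j$ sees no root of the rank two system spanned by $\alpha_s$ and $\alpha_r$.* The same is then true of $wj$ for all $w\in\langle s,r\rangle$. Both sides leave $v$ unchanged, and they move $j$ by the same element of $W$.

*Case 3: $m_{s,r}=2$, $j(\alpha)=\bar\alpha_s$, and $j$ does not see $\alpha_r$.* Then $(rj)(\alpha)=\bar\alpha_s$. Both $\Theta_s\Theta_r$ and $\Theta_r\Theta_s$ send $[j,v]$ to $[rj,\theta_\alpha v]$.

*Case 4: $m_{s,r}=3$, $j(\alpha)=\bar\alpha_s$, and $j$ sees neither $\alpha_r$ nor $\alpha_s+\alpha_r$.* Among these three roots, $rj$ sees only $\alpha_s+\alpha_r$, and $srj$ sees only $\alpha_r$. Moreover $(srj)(\alpha)=\bar\alpha_r$. So
$$[j,v]\xrightarrow{\ \Theta_s\ }[j,\theta_\alpha v]\xrightarrow{\ \Theta_r\ }[rj,\theta_\alpha v]\xrightarrow{\ \Theta_s\ }[srj,\theta_\alpha v],$$
$$[j,v]\xrightarrow{\ \Theta_r\ }[rj,v]\xrightarrow{\ \Theta_s\ }[srj,v]\xrightarrow{\ \Theta_r\ }[srj,\theta_\alpha v].$$

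*Case 5: $m_{s,r}=3$, $j(\gamma)=\bar\alpha_s+\bar\alpha_r$, and $j$ sees neither $\alpha_s$ nor $\alpha_r$.* Then $(sj)(\gamma)=\bar\alpha_r$, and $sj$ does not see $\alpha_s$. So
$$[j,v]\xrightarrow{\ \Theta_s\ }[sj,v]\xrightarrow{\ \Theta_r\ }[sj,\theta_\gamma v]\xrightarrow{\ \Theta_s\ }[j,\theta_\gamma v].$$
Exchanging $s$ and $r$ gives the same result. $\square$

*Proof of Theorem 1.3.* Let $s\in X$. Then $j_0(\alpha_s)=\bar\alpha_s$, so $\Theta_s$ preserves $V_{j_0}$ and acts on it by $\theta(\sigma_{\alpha_s})$. Since $\Theta_s$ permutes the summands $V_j$, it also preserves the sum of the other ones. Hence $V_{j_0}$ is a direct summand of $E$ for the action of $A_\Lambda$, and $A_\Lambda$ acts on it by $\theta\circ i$. $\square$

### 4.3. Proof of Theorem 1.1

Let $\Gamma$ be an arbitrary Coxeter graph, and let $\varphi:A_\Gamma\to A_{\tilde\Gamma}$ be the folding of Subsection 2.2.

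Let $X\subset S$ be nonempty and such that $\Gamma_X$ is of spherical type. By Proposition 2.2, the graph $\Lambda=\tilde\Gamma_{X\times I}$ is simply laced and of spherical type, and $\varphi$ embeds $A_X$ in $A_\Lambda$.

Let $\theta$ be the representation of $A^\sharp_\Lambda$ given by Theorem 1.2. Applying Theorem 1.3 to $\tilde\Gamma$, $X\times I$ and $\theta$, we obtain a representation $\Theta_X$ of $A_{\tilde\Gamma}$ on a free $\mathbb Q[t^{\pm1}]$-module of finite rank. Its restriction to $A_\Lambda$ contains $\theta\circ i$, so it is injective on $A_\Lambda$. Hence $\Theta_X\circ\varphi$ is injective on $A_X$.

Let $\rho$ be the direct sum of the representations $\Theta_X\circ\varphi$ over the finitely many such subsets $X$. Its kernel meets each $A_X$ trivially. Being normal, it also meets each conjugate of $A_X$ trivially. $\square$
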